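\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}{Lemma}[theorem]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Coll}{Coll}
\newcommand{\Vopenka}{Vop\v{e}nka}
\newcommand{\Erdos}{Erd\H{o}s}
\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\GBC}{{\rm GBC}}
\newcommand{\GBAC}{{\rm GB}+{\rm AC}}
\newcommand{\ORD}{{\rm ORD}}
\newcommand{\HOD}{{\rm HOD}}
\newcommand{\gVP}{{\rm gVP}}
\newcommand{\gVS}{{\rm gVS}}
\newcommand{\VE}{{\rm VE}}
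\newcommand{\bbC}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbS}{\mathbb S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\restrict}{\upharpoonright}

\title[The generic Vop\v enka scheme without $\omega$-Erd\H os cardinals]{A model of the generic Vop\v enka scheme in which the ordinals are not Mahlo and no cardinal is $\omega$-Erd\H os}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gitman and Hamkins showed that the generic \Vopenka\ scheme can hold while a $\Delta_2$-definable class club avoids the regular cardinals, and Wilson showed that this has exactly the strength of a proper class of $\omega$-\Erdos\ cardinals. From that optimal hypothesis we build a model of the scheme in which a $\Pi_1$-definable class club avoids the regular cardinals and there is no $\omega$-\Erdos\ cardinal at all. The method gives a negative answer to a question of Wilson on weakly remarkable cardinals. Under the same consistency hypothesis, it follows that the generic \Vopenka\ principle, unlike the \Vopenka\ principle, is not conservative over its first-order scheme. We axiomatize its first-order consequences and show that conservativity holds for $\Pi_3$ sentences and fails for $\Sigma_3$ sentences.
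\end{abstract}

\maketitle

\section{Introduction}

A \emph{virtual} elementary embedding between two set-sized structures is an elementary embedding that exists in some set-forcing extension. The \emph{generic \Vopenka\ principle} $\gVP$ says that every proper class of structures in one set-sized language has two distinct members with a virtual elementary embedding from one to the other. It is a second-order statement, usually considered in G\"odel-Bernays set theory with global choice, $\GBC$. Its first-order counterpart, the \emph{generic \Vopenka\ scheme} $\gVS$ of Bagaria, Gitman and Schindler~\cite{BGS}, makes the same assertion for the classes definable from parameters.

Say that $\ORD$ is \emph{Mahlo} if every class club contains a regular cardinal, and \emph{$\Gamma$-Mahlo} if every $\Gamma$-definable class club does. The ordinary \Vopenka\ principle implies that $\ORD$ is Mahlo. The main theorem of Gitman and Hamkins~\cite{GH} is that the generic form does not. Assuming $0^\sharp$, they forced over $L$ to obtain a model of $\GBC+\gVP$ in which $\ORD$ is not Mahlo, and a model of $\ZFC+\gVS$ in which $\ORD$ is not $\Delta_2$-Mahlo. The latter model has no \emph{$\Sigma_2$-reflecting} cardinal, that is, no inaccessible $\kappa$ with $V_\kappa\prec_{\Sigma_2}V$.

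Later work traced this phenomenon to the $\omega$-\Erdos\ cardinals. Wilson~\cite[lemma~3.1, theorem~3.5]{Wilson} proved that a proper class of $\omega$-\Erdos\ cardinals implies $\gVP$, and that it is equiconsistent with the principle or the scheme holding while $\ORD$ is not $\Delta_2$-Mahlo. Dimopoulos, Gitman and Nielsen~\cite{DGN} proved in $\GBC$ that if $\gVP$ holds and $\ORD$ is not Mahlo, then there is a virtually Berkeley cardinal, or equivalently, there is an $\omega$-\Erdos\ cardinal.

In the first-order setting, Wilson's argument produces $\omega$-\Erdos\ cardinals only in $L$. It goes through the \emph{weakly remarkable} cardinals, those $\kappa$ such that for every $\alpha>\kappa$ there are $\bar\alpha$ and a virtual elementary $j:V_{\bar\alpha}\to V_\alpha$ with $j(\crit(j))=\kappa$. The scheme implies that there is a proper class of these, and the $\Sigma_2$-reflecting ones are exactly Schindler's remarkable cardinals. Wilson asked whether the passage to $L$ can be avoided.

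\begin{question}[{\cite[question~1.7]{Wilson}}]\label{q:Wilson}
Does $\ZFC$ prove that if some weakly remarkable cardinal is not $\Sigma_2$-reflecting, then there is an $\omega$-\Erdos\ cardinal?
\end{question}

There were grounds for expecting that it does. The implication holds under $V=L$, and its second-order relative holds by~\cite{DGN}. Moreover, Hamkins~\cite{Hamkins} proved that the ordinary \Vopenka\ principle is conservative over the \Vopenka\ scheme. If the same were true of the generic forms, then every model of $\gVS$ in which $\ORD$ is not $\Delta_2$-Mahlo would contain $\omega$-\Erdos\ cardinals.

We shall show that the answer is nevertheless negative. In fact, the $\omega$-\Erdos\ cardinals can be removed altogether from the conclusion of the Gitman-Hamkins theorem on the scheme, at no cost in consistency strength.

\begin{maintheorem*}\
\begin{enumerate}
\item Relative to a proper class of $\omega$-\Erdos\ cardinals, it is consistent that $\ZFC$ and the generic \Vopenka\ scheme hold, $\ORD$ is not $\Pi_1$-Mahlo, and there are no $\omega$-\Erdos\ cardinals.
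\item Every countable model of $\ZFC$ with a proper class of $\omega$-\Erdos\ cardinals has a class-forcing extension in which the generic \Vopenka\ scheme holds, $\ORD$ is not $\Delta_2$-Mahlo, and there are no $\omega$-\Erdos\ cardinals.
\item The theory $\GBC+\gVP$ is conservative over $\ZFC+\gVS$ for $\Pi_3$ sentences. If a proper class of $\omega$-\Erdos\ cardinals is consistent with $\ZFC$, then it is not conservative for $\Sigma_3$ sentences. Otherwise it is conservative for all first-order sentences.
\end{enumerate}
\end{maintheorem*}

The three parts appear below as theorems~\ref{th:Pi1}, \ref{th:anyGround} and~\ref{th:conservativity}. Question~\ref{q:Wilson} is answered in corollary~\ref{cor:Wilson}, and theorem~\ref{th:expansion} identifies the first-order consequences of $\GBC+\gVP$. Section~\ref{sec:optimal} shows that both the hypothesis and the complexity $\Pi_1$ in part~(1) are optimal. The step from $\Delta_2$ to $\Pi_1$ is only a closer look at a club that Wilson already used. The substance of parts (1) and (2) is the absence of $\omega$-\Erdos\ cardinals.

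The main step is theorem~\ref{th:key}, which says that after shooting a club through the non-regular ordinals below an $\omega$-\Erdos\ cardinal $\lambda$, every $V_\alpha$ above $\lambda$ still has virtual self-embeddings with critical point below $\lambda$. As in~\cite{GS,Wilson}, the embeddings come from shifting indiscernibles. Gitman and Hamkins lift their embeddings by finding a generic club that is fixed, but ours cannot be fixed. We assemble it instead from indiscernible blocks, so that the shift deletes the first block and thereby produces a different generic club with the same forcing extension.

\section{Virtual embeddings and $\omega$-Erd\H os cardinals}\label{sec:prelim}

Let us collect the standard facts that we need. The first is the absoluteness of virtual embeddings; see~\cite[lemmas~2 and~3]{GH}. Here $\ZFC^*$ is a suitable fixed finite fragment of $\ZFC$.

\begin{lemma}[Absoluteness]\label{lem:abs}
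Suppose that $A$ and $B$ are structures in a transitive model $N$ of $\ZFC^*$, and that some set-forcing extension of $V$ has an elementary embedding $j:A\to B$. Then $N$ satisfies that $\Coll(\omega,A)$ adds an elementary embedding from $A$ to $B$. This embedding can be required to agree with $j$ on a given finite set and, if $A$ and $B$ are transitive $\in$-structures, to have the same critical point.
\end{lemma}

We also use the standard fact that the critical point $\kappa$ of a virtual elementary $j:V_\beta\to V_\theta$, with $\beta$ a limit ordinal, is inaccessible, and that $j$ fixes $V_\kappa$ pointwise.

A set $H$ is \emph{homogeneous} for a function $f$ on finite sets if $f$ is constant on $[H]^n$ for each $n$. The relation $\delta\to(\omega)^{<\omega}_\gamma$ says that every $f:[\delta]^{<\omega}\to\gamma$ has an infinite homogeneous set. As in~\cite{Baumgartner,Wilson}, an uncountable cardinal $\lambda$ is \emph{$\omega$-\Erdos} if for every club $C\subseteq\lambda$, every regressive $f:[C]^{<\omega}\to\lambda$ has an infinite homogeneous set. Regressive means that $f(u)<\min u$ whenever $u$ is nonempty and $\min u>0$.

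\begin{lemma}\label{lem:Erdos}\
\begin{enumerate}
\item If $\lambda$ is $\omega$-\Erdos, then $\lambda$ is inaccessible and $\lambda\to(\omega)^{<\omega}_\gamma$ for all $\gamma<\lambda$.
\item If $\gamma\geq2$ is a cardinal and $\delta\to(\omega)^{<\omega}_\gamma$ for some $\delta$, then the least such $\delta$ is an $\omega$-\Erdos\ cardinal above $\gamma$.
\item Every $\omega$-\Erdos\ cardinal is Mahlo.
\item Being $\omega$-\Erdos\ is downward absolute to transitive models of $\ZFC^-$.
\item The property of $\lambda$ in the conclusion of \textup{(1)} is preserved by forcing of size less than $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statements (1) and (2) are classical; see~\cite[section~1]{Wilson}. We recall the proofs of the others.

For (3), suppose that $C\subseteq\lambda$ is a club of singular cardinals, and fix cofinal maps $c_\alpha:\cf(\alpha)\to\alpha$ for $\alpha\in C$. Let $f(\{\alpha\})=\cf(\alpha)$. For $\alpha<\beta$ of equal cofinality, let $f(\{\alpha,\beta\})<\alpha$ code the pair $(i,c_\alpha(i))$, where $i$ is least with $c_\alpha(i)\neq c_\beta(i)$. Let $f$ be $0$ elsewhere. If $\{\alpha<\beta<\delta\}$ were homogeneous, then $f(\{\alpha,\beta\})=f(\{\beta,\delta\})$ would give $c_\alpha(i)=c_\beta(i)$ for this $i$, a contradiction.

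For (4), a function has an infinite homogeneous set just in case the tree of its finite homogeneous sets, under end-extension, is ill-founded, and this is absolute.

For (5), given an $\bbS$-name $\dot f$ for a coloring with $\gamma$ colors, color $u$ by the set $\{(s,\xi)\mid s\Vdash\dot f(\check u)=\check\xi\}$. This uses fewer than $\lambda$ colors, and any homogeneous set is forced to be homogeneous for $\dot f$.
\end{proof}

Embeddings yield homogeneous sets by an argument of Silver~\cite{Silver}, used for the same purpose in~\cite{Wilson}.

\begin{lemma}\label{lem:Silver}
Suppose that $j:V_\beta\to V_\theta$ is a virtual elementary embedding, $\beta$ is a limit ordinal, and $\gamma<\crit(j)<\delta=j(\delta)<\beta$. If $f:[\delta]^{<\omega}\to\gamma$ and $j(f)=f$, then $f$ has an infinite homogeneous set in every inner model containing $f$.
\end{lemma}

\begin{proof}
Let $\kappa_n=j^n(\crit(j))<\delta$. For finite $t\subseteq\delta$, we have $f(s\cup t)=j(f(s\cup t))=f(s\cup j(t))$ for all finite $s\subseteq\kappa_0$. Applying $j$ to this statement $m$ times, we get
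$$f(s\cup j^m(t))=f(s\cup j^{m+1}(t))\quad\text{for all finite }s\subseteq\kappa_m.$$
So the color of a finite subset of $\{\kappa_n\mid n<\omega\}$ is unchanged when the indices in a final segment of it are all raised by one. Every $n$-element subset is reached from $\{\kappa_0,\dots,\kappa_{n-1}\}$ by such moves, and so $\{\kappa_n\mid n<\omega\}$ is homogeneous. The tree of finite homogeneous sets is therefore ill-founded, in the inner model as well.
\end{proof}

\section{Large cardinal dichotomies for the principle and the scheme}\label{sec:dichotomy}

Both the principle and the scheme can hold for either of two reasons. The first reason is common to them. Following~\cite{GH}, call $\kappa$ \emph{strongly virtually $A$-extendible}, for a class $A$, if for every $\beta>\kappa$ there are $\theta$ and a virtual elementary embedding
$$j:\la V_\beta,\in,A\cap V_\beta\ra\to\la V_\theta,\in,A\cap V_\theta\ra$$
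with $\crit(j)=\kappa$ and $j(\kappa)>\beta$. Omitting the last inequality defines \emph{weakly} virtually $A$-extendible. By~\cite[theorems~7 and~8]{GH}, the principle holds if and only if every class $A$ has a proper class of weakly virtually $A$-extendible cardinals, and likewise for the scheme and definable classes.

Let $\VE$ be the assertion that every class $A$ has a proper class of \emph{strongly} virtually $A$-extendible cardinals. In~\cite{DGN} this is shown to be equivalent in $\GBC$ to $\ORD$ being virtually Woodin.

\begin{lemma}\label{lem:VE}
$\VE$ implies that $\ORD$ is Mahlo and that there is a $\Sigma_2$-reflecting cardinal.
\end{lemma}

\begin{proof}
Let $\kappa$ be strongly virtually $A$-extendible. An embedding as above fixes no ordinal in $[\kappa,\beta)$. If $A$ is a club and $A\cap\kappa$ were bounded in $\kappa$, then $\min(A\setminus\kappa)$ would be fixed once $\beta$ is large. So $\kappa\in A$. Similarly, a true $\Sigma_2$ statement about $x\in V_\kappa$ can be put in the form ``some $V_\xi$ satisfies $\varphi(x)$.'' The least such $\xi$ is fixed once $\beta$ is large, and so $\xi<\kappa$.
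\end{proof}

The second reason is where the two axioms part. For the scheme, it is the virtual form of the rank-Berkeley cardinals of Schlutzenberg and Woodin (see~\cite{Mohammd}).

\begin{definition}
For ordinals $\gamma<\delta$, let $B(\gamma,\delta)$ assert that for every $\alpha>\delta$ there is a virtual elementary $j:V_\alpha\to V_\alpha$ with $\gamma<\crit(j)<\delta=j(\delta)$. An ordinal $\lambda>0$ is \emph{virtually rank-Berkeley} if $B(\gamma,\lambda)$ holds for all $\gamma<\lambda$.
\end{definition}

Such a $\lambda$ is a limit of inaccessible cardinals and hence a cardinal. We write $\GBAC$ for G\"odel-Bernays set theory with choice for sets only. Any model of $\ZFC$ with its definable classes satisfies $\GBAC$, and it satisfies $\gVP$ exactly when the scheme holds.

\begin{theorem}\label{th:dichotomy}\
\begin{enumerate}
\item In $\GBAC$, if $\gVP$ holds and $\VE$ fails, then there is a proper class of virtually rank-Berkeley cardinals, and $\HOD$ has a proper class of $\omega$-\Erdos\ cardinals.
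\item A model of $\ZFC$ satisfies $\gVS$ if and only if it satisfies $\VE$ for definable classes or has a proper class of virtually rank-Berkeley cardinals.
\item In $\GBC$, the principle $\gVP$ holds if and only if $\VE$ holds or there is a proper class of $\omega$-\Erdos\ cardinals.
\end{enumerate}
\end{theorem}

Statement (3) is essentially contained in~\cite{DGN} and~\cite{Wilson}, and statement (2) is a virtual analogue of results of Mohammd~\cite{Mohammd} on the \Vopenka\ scheme without choice. We give one proof for all three, which shows where global choice enters.

\begin{proof}
We begin with a fixed-point lemma.

\begin{sublemma}[$\GBAC$]\label{lem:fixed}
Suppose that $\gVP$ holds and $\VE$ fails. For every ordinal $\gamma$ and every class function $F$ on the ordinals, there are an ordinal $\delta$ and a virtual elementary $j:V_\beta\to V_\theta$, with $\beta$ a limit ordinal and $\delta,F(\delta)\in V_\beta$, such that $\gamma<\crit(j)<\delta$ and $j$ fixes both $\delta$ and $F(\delta)$.
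\end{sublemma}

\begin{proof}
Increasing $\gamma$, fix a class $A$ with no strongly virtually $A$-extendible cardinal above $\gamma$. For $\xi>\gamma$, let $h(\xi)>\xi$ be the least ordinal at which the definition of strong virtual $A$-extendibility fails for $\xi$. Let $D$ be the class club of limit ordinals above $\gamma$ that are closed under $h$. For $\xi>\gamma$, let $\delta_\xi$ be the least element of $D$ above $\xi$, and let $\beta_\xi$ be the least limit ordinal above $\delta_\xi$ with $F\restrict(\delta_\xi+1)\in V_{\beta_\xi}$. Consider the structures
$$M_\xi=\la V_{\beta_\xi},\in,A\cap V_{\beta_\xi},D\cap\beta_\xi,F\cap V_{\beta_\xi},\xi,\eta\ra_{\eta\leq\gamma}.$$
By $\gVP$ there is a virtual elementary $j:M_\xi\to M_{\xi'}$ with $\xi\neq\xi'$. It has a critical point $\kappa$ with $\gamma<\kappa\leq\xi$, and so $h(\kappa)<\delta_\xi$.

If $\kappa\in D$, then $j(\kappa)\in D$, whence $h(\kappa)<j(\kappa)$. Then $j\restrict V_{h(\kappa)}$ contradicts the definition of $h(\kappa)$. So $\kappa\notin D$, and there is $\eta<\kappa$ with $D\cap\kappa\subseteq\eta$. Let $\delta=\min(D\setminus\eta)$, so that $\kappa<\delta\leq\delta_\xi$. Since $j$ fixes $\eta$ and preserves the predicates for $D$ and $F$, it fixes $\delta$ and $F(\delta)$.
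\end{proof}

For (1), fix $\gamma$. If $B(\gamma,\delta)$ failed for all $\delta>\gamma$, we could let $F(\delta)$ be the least $\alpha$ witnessing the failure, and the embedding of lemma~\ref{lem:fixed}, restricted to $V_{F(\delta)}$, would give a contradiction. So there is a least $\delta$ with $B(\gamma,\delta)$.

To see that $\delta$ is virtually rank-Berkeley, let $\gamma<\eta<\delta<\alpha$, and let $\beta>\eta$ witness the failure of $B(\gamma,\eta)$. Let $\tau\geq\alpha$ be the G\"odel code of $(\alpha,\beta,\eta)$, and let $j:V_{\omega_{\tau+1}}\to V_{\omega_{\tau+1}}$ be given by $B(\gamma,\delta)$. Then $j$ fixes the largest cardinal $\omega_\tau$, hence $\tau$, and hence $\alpha$, $\beta$ and $\eta$. By the choice of $\beta$ we have $\crit(j)>\eta$, and $j\restrict V_\alpha$ is as required.

Next, suppose that $N$ is an inner model of $\ZFC$ with a class well-ordering, such as $\HOD$, and let $\gamma$ be an infinite cardinal. If $N$ had no $\delta$ with $\delta\to(\omega)^{<\omega}_\gamma$, we could let $F(\delta)$ be the least counterexample in $N$, and lemmas~\ref{lem:fixed} and~\ref{lem:Silver} would give a contradiction. So by lemma~\ref{lem:Erdos}(2), the model $N$ has an $\omega$-\Erdos\ cardinal above $\gamma$. This proves (1).

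Under global choice we may take $N=V$, which gives the forward direction of (3). The forward direction of (2) follows from (1). For the converses, $\VE$ suffices by the characterization from~\cite{GH} quoted above, and a proper class of $\omega$-\Erdos\ cardinals implies $\gVP$ by~\cite[lemma~3.1]{Wilson}.

Finally, suppose that there is a proper class of virtually rank-Berkeley cardinals. Let $\mathcal M$ be a proper class of $\mathcal L$-structures definable from $a$, and let $\rho$ enumerate the ranks of its members in increasing order. Choose $\gamma$ with $a,\mathcal L\in V_\gamma$ and a virtually rank-Berkeley $\lambda>\gamma$. By reflection, choose $\alpha>\lambda$ closed under $\rho$ such that the definitions of $\mathcal M$ and $\rho$ are absolute to $V_\alpha$. Take a virtual elementary $j:V_\alpha\to V_\alpha$ with critical point $\kappa>\gamma$, and take $M\in\mathcal M$ of rank $\rho(\kappa)$. Then $j(M)\in\mathcal M$ has rank $\rho(j(\kappa))>\rho(\kappa)$, and $j\restrict M:M\to j(M)$ is elementary.
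\end{proof}

\section{A model of the generic \Vopenka\ scheme with no $\omega$-Erd\H os cardinals}\label{sec:kill}

We now show that the second alternatives in statements (2) and (3) of theorem~\ref{th:dichotomy} really differ. For inaccessible $\lambda$, let $\bbC_\lambda$ consist of the closed bounded subsets of $\lambda$ containing no infinite regular cardinal, ordered by end-extension. This forcing has size $\lambda$. For each infinite cardinal $\mu<\lambda$, the conditions with an element above $\mu$ form a dense ${\leq}\mu$-closed set, because a new supremum reached in at most $\mu$ steps lies above $\mu$ and has cofinality at most $\mu$.

\begin{theorem}\label{th:key}
Suppose that $\lambda$ is $\omega$-\Erdos\ and $\bbS\in V_\lambda$ is a forcing notion. Then $\bbS\times\bbC_\lambda$ forces that $\lambda$ is virtually rank-Berkeley but not Mahlo, and hence not $\omega$-\Erdos.
\end{theorem}

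\begin{proof}
The generic club shows that $\lambda$ is not Mahlo in the extension. For the rest, we need blocks that meet prescribed dense sets regardless of what lies below them.

\begin{sublemma}\label{lem:block}
Suppose that $\xi<\lambda$ and $\mathcal D$ is a nonempty family of fewer than $\lambda$ open dense subsets of $\bbC_\lambda$. Then there is a nonempty $b\in\bbC_\lambda$ with $\min b>\xi$ such that $q\cup b\in D$ for every $D\in\mathcal D$ and every condition $q\subseteq\xi$.
\end{sublemma}

\begin{proof}
Since $\lambda$ is inaccessible, we may list the relevant pairs as $\la(q_\eta,D_\eta)\mid\eta<\mu\ra$, where $\mu$ is an infinite cardinal with $\xi\leq\mu<\lambda$. Let $d_0=\{\mu+1\}$. Given $d_\eta$, the set $q_\eta\cup d_\eta$ is a condition, and so $d_\eta$ has an end-extension $d_{\eta+1}$ with $q_\eta\cup d_{\eta+1}\in D_\eta$. At limits $\eta\leq\mu$, take the closure of the union, which is a condition by the closure property above. Let $b=d_\mu$. Then $q_\eta\cup b$ end-extends $q_\eta\cup d_{\eta+1}$ and so lies in $D_\eta$.
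\end{proof}

Suppose toward a contradiction that for some $\gamma<\lambda<\alpha$, a condition $(s,p)$ forces the following statement about the extension.
\begin{equation}\label{eq:bad}
\text{There is no virtual elementary $j:V_\alpha\to V_\alpha$ with $\gamma<\crit(j)<\lambda=j(\lambda)$.}\tag{$*$}
\end{equation}
Increasing $\gamma$, we may assume that it is infinite and that $\bbS,p\in V_\gamma$. By reflection, choose a limit ordinal $\theta>\alpha$ such that $V_\theta$ satisfies that $(s,p)$ forces \eqref{eq:bad}, together with enough of $\ZFC$ to develop forcing and to ensure that its forcing extensions satisfy $\ZFC^*$. Let $\lhd$ well-order $V_\theta$, and let
$$\mathcal A=\la V_\theta,\in,\lhd,\lambda,\alpha,x\ra_{x\in V_{\gamma+1}}.$$
This structure has definable Skolem functions and a language of size less than $\lambda$. Write $\Hull(Z)$ for the set of elements definable in $\mathcal A$ from parameters in $Z$.

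We define conditions $b_i$ for $i<\lambda$ by recursion. Given the earlier ones, choose $\xi_i$ with $\gamma<\xi_i<\lambda$ and $b_k\subseteq\xi_i$ for all $k<i$. Let $\mathcal D_i$ be the family of open dense subsets of $\bbC_\lambda$ that belong to $\Hull(\{b_k\mid k<i\})$. It has size less than $\lambda$. Let $b_i$ be given by lemma~\ref{lem:block} for $\xi_i$ and $\mathcal D_i$.

Color each finite subset of $\lambda$ by the type in $\mathcal A$ of the corresponding increasing tuple of blocks. There are fewer than $\lambda$ colors, and so there is a homogeneous set $i_0<i_1<\cdots$ of order type $\omega$. The blocks $a_n=b_{i_n}$ are then indiscernible in $\mathcal A$. Let $X=\Hull(\{a_n\mid n<\omega\})$. By indiscernibility, the rule
$$t(a_0,\dots,a_n)\mapsto t(a_1,\dots,a_{n+1}),$$
for Skolem terms $t$, is a well-defined elementary embedding of $X$ into itself. Let $N$ be the transitive collapse of $X$, and write $\bar x$ for the image of $x\in X$. We obtain an elementary $j:N\to N$ with $j(\bar a_n)=\bar a_{n+1}$. Both the collapse and $j$ fix $V_{\gamma+1}$ pointwise, and $j$ also fixes $\bar\lambda$, $\bar\alpha$ and the image $\bar\bbC$ of $\bbC_\lambda$. Since $j$ moves $\min\bar a_0$, we have $\gamma<\crit(j)<\bar\lambda$.

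For $k\in\{0,1\}$ and $n\geq k$, let
$$c^k_n=p\cup\bar a_k\cup\bar a_{k+1}\cup\dots\cup\bar a_n.$$
For fixed $k$ these conditions form a descending sequence in $\bar\bbC$, which generates a filter $g_k$. We claim that both $g_0$ and $g_1$ are $N$-generic. Every open dense subset of $\bar\bbC$ in $N$ is $\bar D$ for some open dense $D\subseteq\bbC_\lambda$ in $X$. Choose $n\geq2$ with $D\in\Hull(\{a_0,\dots,a_{n-1}\})$. Then $D\in\mathcal D_{i_n}$, and $q=p\cup a_k\cup\dots\cup a_{n-1}$ is a condition contained in $\xi_{i_n}$. So $q\cup a_n\in D$, which means that $c^k_n\in\bar D$. This proves the claim.

Since $j(c^0_n)=c^1_{n+1}$, the embedding $j$ maps $g_0$ into $g_1$. It therefore lifts to an elementary embedding $j:N[g_0]\to N[g_1]$. Now the two generic clubs differ by a single element of $N$:
$$\textstyle\bigcup g_1=(\bigcup g_0)\setminus\bar a_0\qquad\text{and}\qquad\bigcup g_0=(\bigcup g_1)\cup\bar a_0.$$
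Each filter consists of the conditions in $\bar\bbC$ that are initial segments of its union, and so $N[g_0]=N[g_1]$. Thus $j$ is an elementary embedding of $N[g_0]$ into itself.

Let $H\subseteq\bbS$ be $V$-generic with $s\in H$. It is generic over $N[g_0]$, which is a set in $V$. As $j$ fixes $\bbS$ and each of its elements, it lifts in $V[H]$ to an elementary embedding of $N^*=N[g_0][H]$ into itself. Its restriction to $(V_{\bar\alpha})^{N^*}$ is an elementary self-embedding of that set, fixing $\bar\lambda$ and with critical point between $\gamma$ and $\bar\lambda$. By lemma~\ref{lem:abs}, applied in $V[H]$, the model $N^*$ satisfies that there is a virtual embedding of this kind. But $H\times g_0$ is $N$-generic for $\bbS\times\bar\bbC$ and contains $(s,p)$, and so $N^*$ satisfies \eqref{eq:bad} for $\gamma$, $\bar\lambda$ and $\bar\alpha$. This contradiction proves theorem~\ref{th:key}.
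\end{proof}

Lifting a self-embedding so that it changes the generic filter but not the extension is a familiar device with Prikry forcing, where it is used to produce exacting cardinals~\cite{ABGL}. Lemma~\ref{lem:block} makes it available for $\bbC_\lambda$. We can now answer question~\ref{q:Wilson}.

\begin{corollary}\label{cor:Wilson}
Relative to one $\omega$-\Erdos\ cardinal, it is consistent that some weakly remarkable cardinal is not $\Sigma_2$-reflecting and there is no $\omega$-\Erdos\ cardinal.
\end{corollary}

\begin{proof}
By passing to $L$ and cutting off at the second $\omega$-\Erdos\ cardinal, if there is one, we may assume that $V=L$ and that $\lambda$ is the only $\omega$-\Erdos\ cardinal. Force with $\bbC_\lambda$ and work in the extension. By theorem~\ref{th:key} and lemma~\ref{lem:Erdos}(4), there is no $\omega$-\Erdos\ cardinal, and $\lambda$ is virtually rank-Berkeley. By replacement, a single $\kappa<\lambda$ is the critical point of a virtual elementary $j:V_\alpha\to V_\alpha$ for unboundedly many $\alpha$. Restricting these embeddings shows that $\kappa$ is weakly virtually $\emptyset$-extendible, and every such cardinal is weakly remarkable by~\cite[lemma~2.4]{Wilson}. The $\Sigma_2$ sentence ``$L$ has an $\omega$-\Erdos\ cardinal'' is true but fails in $V_\kappa$, and so $\kappa$ is not $\Sigma_2$-reflecting.
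\end{proof}

To treat all $\omega$-\Erdos\ cardinals at once, we use Easton's analysis of class products~\cite[chapter~15]{Jech} in the following form. Suppose that for unboundedly many regular $\mu$, a class product of set forcings factors as a forcing of size at most $\mu$ times a forcing with a dense ${\leq}\mu$-closed subclass. Then the product and its tails satisfy the forcing theorem and preserve $\ZFC$, and a tail with a dense ${\leq}\mu$-closed subclass adds no $\mu$-sequences of ground-model sets.

Let $\bbP$ be the Easton-support product of the forcings $\bbC_\lambda$ over all $\omega$-\Erdos\ cardinals $\lambda$. Thus the support of a condition is a set, bounded below each inaccessible cardinal. For every infinite cardinal $\mu$ we have $\bbP\cong\bbP_{\leq\mu}\times\bbP_{>\mu}$. The conditions in $\bbP_{>\mu}$ whose nonempty coordinates all have an element above $\mu$ form a dense ${\leq}\mu$-closed subclass. When $\mu$ is inaccessible, $\bbP_{\leq\mu}$ has size at most $\mu$.

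\begin{theorem}\label{th:product}
If there is a proper class of $\omega$-\Erdos\ cardinals and $G\subseteq\bbP$ is generic, then $V[G]$ satisfies $\ZFC+\gVS$ and has no $\omega$-\Erdos\ cardinals.
\end{theorem}

\begin{proof}
By the remarks above, $V[G]$ satisfies $\ZFC$. An $\omega$-\Erdos\ cardinal of $V[G]$ would be $\omega$-\Erdos\ in $V$ by lemma~\ref{lem:Erdos}(4). The club added at that coordinate would then show that it is not Mahlo in $V[G]$, contrary to lemma~\ref{lem:Erdos}(3).

Let $\lambda$ be the least $\omega$-\Erdos\ cardinal of $V$ above some given ordinal. Then $\bbS=\bbP_{<\lambda}$ belongs to $V_\lambda$, and $\bbP\cong\bbP_{>\lambda}\times(\bbS\times\bbC_\lambda)$. The model $V[G_{>\lambda}]$ satisfies $\ZFC$ and has the same $V_{\lambda+1}$ as $V$. So $\lambda$ is $\omega$-\Erdos\ there and $\bbC_\lambda$ is unchanged. By theorem~\ref{th:key}, applied in $V[G_{>\lambda}]$, the cardinal $\lambda$ is virtually rank-Berkeley in $V[G]$. There is a proper class of such $\lambda$, and so $\gVS$ holds in $V[G]$ by theorem~\ref{th:dichotomy}(2).
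\end{proof}

\section{Models in which the ordinals are also not definably Mahlo}\label{sec:notMahlo}

For the first part of the main theorem, we force with $\bbP$ over the model used in~\cite[theorem~3.5]{Wilson}.

\begin{theorem}\label{th:Pi1}
If $\ZFC$ is consistent with a proper class of $\omega$-\Erdos\ cardinals, then there is a model of $\ZFC+\gVS$ with no $\omega$-\Erdos\ cardinals in which a parameter-free $\Pi_1$-definable class club contains no regular cardinals. This model has no $\Sigma_2$-reflecting cardinals and no remarkable cardinals.
\end{theorem}

\begin{proof}
By lemma~\ref{lem:Erdos}(4), we may assume that $V=L$ and that there is a proper class of $\omega$-\Erdos\ cardinals. Cutting off at the least inaccessible limit of $\omega$-\Erdos\ cardinals, if there is one, we may assume that there is none. The class $K$ of limits of $\omega$-\Erdos\ cardinals is then a club of singular cardinals. Let $G\subseteq\bbP$ be generic. By theorem~\ref{th:product}, the model $L[G]$ satisfies $\ZFC+\gVS$ and has no $\omega$-\Erdos\ cardinals, and $K$ still contains no regular cardinals.

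We claim that an infinite ordinal $\delta$ belongs to $K$ if and only if
\begin{quote}
every transitive set $N$ with $\delta\in N$ that satisfies $\ZFC^-+V{=}L$ also satisfies that $\delta$ is a limit of $\omega$-\Erdos\ cardinals.
\end{quote}
Every such $N$ is a level of $L$, and so the forward direction follows from lemma~\ref{lem:Erdos}(4) in $L$. For the converse, take $N=L_{(\delta^+)^L}$, which agrees with $L$ about which ordinals below $\delta$ are $\omega$-\Erdos. The displayed condition is $\Pi_1$, as required.

If $\kappa$ were $\Sigma_2$-reflecting in $L[G]$, then $K$ would be unbounded in $\kappa$, and so the regular cardinal $\kappa$ would belong to $K$. Remarkable cardinals are $\Sigma_2$-reflecting, so there are none of those either.
\end{proof}

Over an arbitrary ground model, we follow Gitman and Hamkins in adding a class club and coding it into the continuum function. Since the ground model may have any continuum pattern, we mark the points of the club with a new real.

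\begin{theorem}\label{th:anyGround}
Every countable model $V$ of $\ZFC$ with a proper class of $\omega$-\Erdos\ cardinals has a class-forcing extension satisfying $\ZFC+\gVS$ in which there are no $\omega$-\Erdos\ cardinals and a parameter-free $\Delta_2$-definable class club contains no regular cardinals.
\end{theorem}

\begin{proof}
Let $\nu_\xi=\beth_{\omega\cdot\xi}$ enumerate the strong limit cardinals, and let $\tau_\xi=\nu_{\xi+1}^+$. The \emph{bit at $\xi$} is the truth value of $2^{\tau_\xi}=\tau_\xi^+$. When $\mu$ is $0$ or a limit ordinal, let $r_\mu$ be the set of $n<\omega$ such that the bit at $\mu+n$ is true. Call a forcing \emph{inert at $\xi$} if it is the product of a forcing of size less than $\nu_{\xi+1}$ and one with a dense ${\leq}\nu_{\xi+2}$-closed subclass. Such a forcing keeps $\nu_{\xi+1}$ a strong limit cardinal, and it preserves $\tau_\xi$, $\tau_\xi^+$ and $2^{\tau_\xi}$.

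First add a Cohen real $r$, which is inert everywhere. Next add a global well-ordering, and then a class club avoiding the regular cardinals by the class version of $\bbC_\lambda$. These two steps add no sets and give a model of $\GBC$; see~\cite{Hamkins} and~\cite[section~4]{GH}. Let $C$ be the class of limit points of the new club.

For $\xi=\mu+n$, where $\mu\in C\cup\{0\}$ and $n<\omega$, let
$$\bbQ_\xi=\begin{cases}\Add(\tau_\xi^+,1)&\text{if }n\in r,\\ \Add(\tau_\xi,(2^{\tau_\xi})^{++})&\text{if }n\notin r.\end{cases}$$
The first forcing makes the bit at $\xi$ true, and the second, being $(2^{\tau_\xi})^+$-c.c., makes it false. For all other $\xi$, let $\bbQ_\xi$ be trivial. Each $\bbQ_\xi$ is ${\leq}\nu_{\xi+1}$-closed and has size less than $\nu_{\xi+2}$. Force with the set-support product $\bbQ$ of the $\bbQ_\xi$, and let $V_1$ be the resulting universe of sets.

For each $\xi$ we have $\bbQ\cong\bbQ_{>\xi}\times\bbQ_\xi\times\bbQ_{<\xi}$, where the first factor is ${\leq}\nu_{\xi+2}$-closed and the last has size less than $\nu_{\xi+1}$. So $V_1$ satisfies $\ZFC$. Forcing with the three factors in this order, we see that the strong limit cardinals are unchanged and that the bit at $\xi$ is decided by $\bbQ_\xi$ alone. Thus in $V_1$ we have $r_\mu=r$ for $\mu\in C\cup\{0\}$, while for every other limit ordinal $\mu$, the real $r_\mu$ is the same as in $V$ and so differs from $r$.

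Suppose that $\lambda$ is $\omega$-\Erdos\ in $V$. Then $\lambda\notin C$, and so $C\cap\lambda$ is bounded in $\lambda$. Hence $\bbQ$ is the product of a ${\leq}\lambda$-closed forcing and one of size less than $\lambda$. By lemma~\ref{lem:Erdos}(5), applied to the Cohen real and to this small factor, $\lambda\to(\omega)^{<\omega}_\gamma$ holds in $V_1$ for all $\gamma<\lambda$. So $V_1$ has a proper class of $\omega$-\Erdos\ cardinals by lemma~\ref{lem:Erdos}(2).

Finally, force with $\bbP$ as defined in $V_1$. By theorem~\ref{th:product}, the extension $W$ satisfies $\ZFC+\gVS$ and has no $\omega$-\Erdos\ cardinals. The forcing $\bbP$ is inert at every $\xi$, because $\bbP_{\leq\nu_\xi}$ has size at most $2^{\nu_\xi}$ and the interval $(\nu_\xi,\nu_{\xi+2}]$ contains no inaccessible cardinal. So in $W$, the club $C$ is the class of nonzero limit ordinals $\mu$ with $r_\mu=r_0$. This is a $\Delta_2$ definition, since it is evaluated correctly in $V_\alpha$ for every $\beth$-fixed point $\alpha>\mu$.
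\end{proof}

\section{Can the hypothesis or the conclusion be improved?}\label{sec:optimal}

The hypothesis of theorem~\ref{th:Pi1} cannot be weakened, as Wilson's lower bound already shows. More precisely, suppose that $\gVS$ holds and some definable class club avoids the regular cardinals. Then $\VE$ fails for definable classes by lemma~\ref{lem:VE}, and so $\HOD$ has a proper class of $\omega$-\Erdos\ cardinals by theorem~\ref{th:dichotomy}(1). Thus these cardinals, which we removed from the universe, cannot be removed from $\HOD$. The hypothesis of corollary~\ref{cor:Wilson} is likewise optimal, by~\cite[theorem~1.5]{Wilson}.

The complexity $\Pi_1$ cannot be replaced by $\Sigma_1$. If a class club is $\Sigma_1$-definable from a parameter in $H_\kappa$, where $\kappa$ is regular and uncountable, then it is unbounded in $\kappa$ because $H_\kappa\prec_{\Sigma_1}V$. So it contains $\kappa$.

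Nor can the scheme be replaced by the principle over $\GBC$. By lemma~\ref{lem:VE} and theorem~\ref{th:dichotomy}(3), a model of $\GBC+\gVP$ in which $\ORD$ is not Mahlo has $\omega$-\Erdos\ cardinals. This has a strong consequence for our models.

\begin{corollary}\label{cor:noOuter}
Let $W$ be a model as in theorem~\ref{th:Pi1} or theorem~\ref{th:anyGround}. With its definable classes, $W$ satisfies $\GBAC+\gVP$. But $W$ is not an inner model of any model of $\GBC+\gVP$.
\end{corollary}

\begin{proof}
The first assertion restates the scheme. In a model of $\GBC$ having $W$ as an inner model, the club defined in $W$ is a class containing no regular cardinals, and there are no $\omega$-\Erdos\ cardinals by lemma~\ref{lem:Erdos}(4). So $\gVP$ fails there.
\end{proof}

\section{The first-order consequences of the principle}\label{sec:conservativity}

It remains to determine how much of the conservativity theorem of~\cite{Hamkins} survives for the generic forms. Following the plan of that paper, we add a Cohen class of ordinals and argue by density.

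\begin{theorem}\label{th:expansion}
A countable model $M$ of $\ZFC$ is the first-order part of a model of $\GBC+\gVP$ if and only if $M$ has a proper class of $\omega$-\Erdos\ cardinals or satisfies $\VE$ for definable classes. Consequently, the first-order consequences of $\GBC+\gVP$ are axiomatized by $\ZFC$ together with the following sentences, one for each formula $\varphi$:
\begin{quote}
either there is a proper class of $\omega$-\Erdos\ cardinals, or for every $a$ there is a proper class of strongly virtually $\{x\mid\varphi(x,a)\}$-extendible cardinals.
\end{quote}
\end{theorem}

\begin{proof}
The second assertion follows from the first by the completeness and L\"owenheim-Skolem theorems, and the forward direction of the first follows from theorem~\ref{th:dichotomy}(3).

For the converse, let $G$ be $M$-generic for the class forcing $2^{<\ORD}$, ordered by end-extension. This is the usual forcing of global choice: it adds no sets, it satisfies the forcing theorem, and $M$ with the classes definable from $G$ satisfies $\GBC$. If $M$ has a proper class of $\omega$-\Erdos\ cardinals, then $\gVP$ holds there by theorem~\ref{th:dichotomy}(3).

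So assume that $M$ satisfies $\VE$ for definable classes, and work in $M$. Suppose that $p$ forces that $\dot{\mathcal M}$, a class given by a definition from $\dot G$ and parameters, is a proper class of $\mathcal L$-structures. It suffices to find two distinct structures with a virtual elementary embedding between them, and an extension of $p$ forcing both into $\dot{\mathcal M}$.

For each $q\leq p$ there is a pair $(r,B)$ such that
$$r\leq q,\qquad r\Vdash\check B\in\dot{\mathcal M},\qquad\dom(q)\leq\rank(B)<\dom(r).$$
Let $\rho(q)$ be the least rank of such a pair. Let $R$ be the definable class of triples $(q,r,B)$ where $q\leq p$ and $(r,B)$ is such a pair of rank $\rho(q)$. Take a strongly virtually $R$-extendible $\kappa$ with $p,\mathcal L\in V_\kappa$.

If $q\leq p$ lies in $V_\kappa$, then $\rho(q)<\kappa$. To see this, take $(q,r,B)\in R$ and a virtual $R$-extendibility embedding $j$ for $\kappa$ on some $V_\beta$ containing this triple, with $j(\kappa)>\beta$. Then $(q,j(r),j(B))\in R$, and so $j$ fixes $\rho(q)$. But $j$ fixes no ordinal in $[\kappa,\beta)$.

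Since $\kappa$ is inaccessible, we may therefore use a well-ordering of $V_\kappa$ to build sequences $\vec q=\la q_\xi\mid\xi\leq\kappa\ra$ and $\vec B=\la B_\xi\mid\xi<\kappa\ra$, starting with $q_0=p$ and taking unions of the conditions at limits, such that $(q_\xi,q_{\xi+1},B_\xi)\in R\cap V_\kappa$ for all $\xi<\kappa$. Let $\beta$ be a limit ordinal above $\kappa$ and $\rho(q_\kappa)$, and take a virtual elementary
$$j:\la V_\beta,\in,R\cap V_\beta\ra\to\la V_\theta,\in,R\cap V_\theta\ra$$
with critical point $\kappa$. The sequence $j(\vec q)$ is descending and continuous and agrees with $\vec q$ below $\kappa$, and so $j(\vec q)_\kappa=q_\kappa$. Let $r=j(\vec q)_{\kappa+1}$ and $B=j(\vec B)_\kappa$. By elementarity $(q_\kappa,r,B)\in R$. Hence $(r,B)$ has rank $\rho(q_\kappa)<\beta$, and we may apply $j$ again to get $(j(q_\kappa),j(r),j(B))\in R$.

Since $j(q_\kappa)$ is the last term of $j(\vec q)$, we have $j(r)\leq j(q_\kappa)\leq r\leq p$. So $j(r)$ forces both $B$ and $j(B)$ into $\dot{\mathcal M}$. They are distinct, because
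$$\rank(B)<\dom(r)\leq\dom(j(q_\kappa))\leq\rank(j(B)),$$
and $j\restrict B:B\to j(B)$ is a virtual elementary embedding.
\end{proof}

\begin{theorem}\label{th:conservativity}
The theory $\GBC+\gVP$ is conservative over $\ZFC+\gVS$ for $\Pi_3$ sentences. Moreover, the following are equivalent.
\begin{enumerate}
\item $\ZFC$ is consistent with a proper class of $\omega$-\Erdos\ cardinals.
\item $\GBC+\gVP$ proves a $\Sigma_3$ sentence that $\ZFC+\gVS$ does not prove.
\item $\GBC+\gVP$ proves a first-order sentence that $\ZFC+\gVS$ does not prove.
\end{enumerate}
\end{theorem}

\begin{proof}
For the first assertion, suppose that a $\Sigma_3$ sentence $\sigma=\exists x\,\psi(x)$, with $\psi$ a $\Pi_2$ formula, holds in a countable model $M$ of $\ZFC+\gVS$. We must show that $\sigma$ is consistent with $\GBC+\gVP$. If $M$ satisfies $\VE$ for definable classes, this follows from theorem~\ref{th:expansion}. Otherwise $M$ has a proper class of virtually rank-Berkeley cardinals, by theorem~\ref{th:dichotomy}(2).

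Working in $M$, fix a witness $x$ and a virtual elementary $j:V_\alpha\to V_\alpha$ with critical point $\kappa>\rank(x)$, where $\alpha$ is a limit ordinal and $V_\alpha$ satisfies $\ZFC^*$. Since $\kappa$ is inaccessible, $\psi(x)$ holds in $V_\kappa$, and $V_\kappa$ with all its subsets as classes is a model of $\GBC+\sigma$.

We check that it satisfies $\gVP$, as noted also in~\cite[remark~3.2]{Wilson}. Let $\vec B$ be a $\kappa$-sequence of distinct structures in $V_\kappa$, in a common language $\mathcal L\in V_\kappa$. Since $j(\vec B)$ extends $\vec B$, the sequence $j^2(\vec B)$ extends $j(\vec B)$. So $B=j(\vec B)_\kappa$ and $j(B)$ are the terms of $j^2(\vec B)$ with indices $\kappa$ and $j(\kappa)$, and $j\restrict B$ embeds the one elementarily into the other. By lemma~\ref{lem:abs} and the elementarity of $j^2$, there is a virtual elementary embedding between two distinct terms of $\vec B$. By lemma~\ref{lem:abs} again, this holds in $V_\kappa$.

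($1\to2$) Consider the $\Sigma_3$ sentence ``there is a cardinal that is $\Sigma_2$-reflecting or $\omega$-\Erdos.'' It is provable in $\GBC+\gVP$ by theorem~\ref{th:dichotomy}(3) and lemma~\ref{lem:VE}, and it fails in the model of theorem~\ref{th:Pi1}.

($2\to3$) This is trivial.

($3\to1$) Let $M$ be a countable model of $\ZFC+\gVS$ in which some first-order consequence of $\GBC+\gVP$ fails. By theorem~\ref{th:expansion}, the assertion $\VE$ fails for the definable classes of $M$. So $\HOD^M$ has a proper class of $\omega$-\Erdos\ cardinals by theorem~\ref{th:dichotomy}(1).
\end{proof}

\end{document}
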